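\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\ev}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\Large\bf Abelian versus non-Abelian Dym equations:\\[2pt] an obstruction and a reciprocal transformation}\\[8pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Dym equation is the one member of the Abelian KdV-type B\"acklund chart which is missing from the operator chart. Two results explain and fill this gap. First, if two local non-Abelian evolution equations commute, and their commutative reductions have different orders, both at least two, then the separants of these reductions are constant. Hence neither the Dym hierarchy nor any other scalar hierarchy with non-constant separant has a local non-Abelian version. Second, a non-Abelian reciprocal transformation is constructed by means of operator roots. It is invertible and acts on holomorphic functions with values in an arbitrary Banach algebra. It yields nonlocal Dym and mirror Dym hierarchies, together with hereditary recursion operators and solutions depending on two operator parameters.
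\end{abstract}

\section{Introduction}

A B\"acklund chart records the links through which solutions, symmetries and recursion operators pass from one evolution equation to another. The Abelian chart of Fuchssteiner and Carillo \cite{FC} leads from the Korteweg--de Vries (KdV) equation to the Dym equation $\rho_t=\rho^3\rho_{yyy}$. Its last link is a reciprocal transformation, in which the unknown becomes the new independent variable. All the other links were extended to operator unknowns in \cite{CS09,SIGMA,JMP18}. Comparing the two charts, Carillo, Lo Schiavo and Schiebold \cite{CLS} left open the construction of a non-commutative reciprocal transformation, and with it that of a non-Abelian Dym equation.

The Dym equation is still absent from the operator chart in \cite{CS21}. Adler \cite{Adler} enlarged that chart by several equations, all with leading term $U_{xxx}$, and pointed out that it is not known which scalar integrable equations have non-Abelian versions. The classifications in \cite{OS,OW} also assume a constant leading coefficient. Adler and Sokolov \cite{AS} observed, for systems, that the changes of variables which justify such an assumption in the commutative case may be unavailable. The matrix Harry Dym hierarchy of \cite{FLPZ} concerns a different object, namely a system for two commuting fields.

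Here the question in \cite{CLS} receives a negative answer for local equations and a positive answer for nonlocal ones. Theorem \ref{rigid} shows that the separant, that is, the leading coefficient of the linearised equation, is necessarily constant in a local non-Abelian hierarchy. No polynomiality, homogeneity or bound on the order is assumed. Theorem \ref{dym} provides the reciprocal transformation and the resulting Dym hierarchy.

Several tools are borrowed. Evaluation on triangular matrices is standard in non-commutative function theory \cite{KVV}. Canonical densities come from the symmetry approach \cite{MSS}, and divisibility of symbols from the work of Sanders, Wang and Olver \cite{SW,OW}. The new point is that a non-constant separant forces the existence of an operator which is incompatible with invariance under conjugation. Operator roots and the associated factorisations are classical \cite{Markus}, and their formal version is non-commutative Lagrange inversion \cite{Gessel,FS}. A spectral analogue of the hodograph method was used for first order matrix equations by Santini and Zenchuk \cite{SZ}.

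\medskip
Section \ref{back} fixes the class of local equations and introduces the linear operator on which the obstruction rests. Section \ref{local} proves the obstruction, and Section \ref{recip} completes the chart. Each of the last two sections treats the Abelian case, then the non-Abelian one, and ends with a comparison.

\section{Background notions}\label{back}

Lower case letters denote commuting unknowns, and capital letters, as well as $\phi$, denote operator unknowns. The total space derivative is $D$, and $u_j=D^ju$. The operators of left and right multiplication by $W$ are $L_W$ and $R_W$; moreover $C_W=L_W-R_W$ and $A_W=L_W+R_W$.

Two known facts are used. A hereditary recursion operator $\Phi$ of $u_t=K$ generates commuting flows $\Phi^jK$ \cite{F79}. An invertible change of unknown with derivative $\Pi$ takes $\Phi$ to the hereditary recursion operator $\Pi\Phi\Pi^{-1}$ of the transformed equation \cite{FF}.

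Fix complex numbers $c_0,c_1,\dots$, and let
\[
\cF=\bigcup_{m\ge0}\C\langle\!\langle U_0-c_0,\dots,U_m-c_m\rangle\!\rangle
\]
be the algebra of formal power series in finitely many of the non-commuting variables $U_j-c_j$. For $K\in\cF$, let $\partial_K$ be the derivation with $\partial_KU_j=D^jK$, applied to series term by term.

\medskip\noindent
{\bf Definition} {\it A local non-Abelian equation is an equation $U_t=K$ with $K\in\cF$. Two such equations $U_t=K$ and $U_\tau=G$ commute if $\partial_KG=\partial_GK$. The reduction $k$ of $K$ is obtained by letting the variables commute, and $K$ is called a lift of $k$. The order and the separant of $k$ are the order and the leading coefficient of its Fr\'echet derivative $k'=\sum_j(\partial k/\partial u_j)D^j$.}

\medskip
With generic $c_j$, this class contains all non-commutative Laurent polynomials, and hence every equation in the non-Abelian charts of \cite{CLS}. It also contains all rational expressions which are defined for commuting arguments, functions such as $U^{1/2}$ and $\log U$, and expressions involving $A_U^{-1}$. It does not contain traces or $D^{-1}$.

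Let $\cR$ be the ring of commutative power series in finitely many of the variables $a_j-c_j$, $b_j-c_j$. The substitution $b_j=a_j$ is called restriction to the {\it diagonal}. In the field of fractions of $\cR$, only the constants are annihilated by $D$. Indeed, if $a_j$ or $b_j$ is the highest derivative on which an element depends, then its total derivative depends on $a_{j+1}$ or $b_{j+1}$.

Evaluation of $K$ on triangular matrices gives
\begin{equation}\label{tri}
U=\begin{pmatrix}a&w\\0&b\end{pmatrix},\qquad
K(U)=\begin{pmatrix}k(a)&\cL w\\0&k(b)\end{pmatrix},
\end{equation}
where $\cL$ is a differential operator with coefficients in $\cR$. It will be called the {\it two-point operator} of $K$. Let $g$ and $\cM$ be the reduction and the two-point operator of $G$. Write $D_t$ and $D_\tau$ for the derivations induced by $K$ and $G$ on functions of $a,b,w$; thus $D_ta=k(a)$, $D_tb=k(b)$ and $D_tw=\cL w$.

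\begin{lemma}\label{two}
On the diagonal, $\cL$ equals $k'(a)$. Moreover,
\begin{equation}\label{sim}
\cL(a-b)=k(a)-k(b).
\end{equation}
If $K$ and $G$ commute, then $D_t$ and $D_\tau$ commute, and
\begin{equation}\label{zc}
D_\tau\cL-D_t\cM+[\cL,\cM]=0 .
\end{equation}
Reversal of all products in $K$ interchanges $a$ and $b$ in the coefficients of $\cL$.
\end{lemma}

\begin{proof}
For $b=a$, the matrix $U$ and its derivatives lie in the commutative algebra of dual numbers, which gives the first claim. For $w=a-b$, the matrix $U$ is conjugate to $\mathrm{diag}(a,b)$ by the constant matrix $\left(\begin{smallmatrix}1&-1\\0&1\end{smallmatrix}\right)$. Since $K$ commutes with constant conjugations, \eqref{sim} follows. The entries of $\partial_KG=\partial_GK$ say that $D_t$ and $D_\tau$ commute, and the upper right entry is \eqref{zc}. Finally, reflection in the antidiagonal reverses products and interchanges $a$ and $b$.
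\end{proof}

\section{Local Dym-type hierarchies}\label{local}

This section deals with hierarchies whose separant depends on the unknown. They are common in the Abelian case, and they turn out to have no local lifts.

\subsection{Abelian hierarchies}

The Dym equation has separant $\rho^3$. Its recursion operator
\begin{equation}\label{abrec}
\rho^3D^3\rho D^{-1}\rho^{-2}
\end{equation}
generates local commuting flows of orders $3,5,7,\dots$ \cite{FC,CLS}. The potential $X$ defined by $X_y=1/\rho$ satisfies a hierarchy which starts from an equation with separant $X_y^{-3}$.

The same feature appears in other charts. The equation $u_t=u^2u_{xx}$ is reciprocally linked to the heat equation \cite{BK}. The Kawamoto equation, with separant $u^5$, belongs to the chart of the fifth order Caudrey--Dodd--Gibbon and Kaup--Kupershmidt equations \cite{RC}.

\subsection{non-Abelian hierarchies}

\begin{theorem}\label{rigid}
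Let $U_t=K$ and $U_\tau=G$ be commuting local non-Abelian equations. Suppose that $k$, and $g-ck$ for every $c\in\C$, have order at least two. Then the separant of $k$ is constant. More precisely, $\cL$ has the same order as $k$, and its leading coefficient is constant.
\end{theorem}

The hypothesis holds in particular when $k$ and $g$ have different orders, both at least two. Write
\[
\cL=\lambda D^n+\cdots,\qquad \cM=\mu D^N+\cdots,\qquad \lambda\mu\ne0 .
\]
By Lemma \ref{two}, $n,N\ge2$. The coefficient of $D^{n+N-1}$ in \eqref{zc} is $n\lambda D\mu-N\mu D\lambda$, and therefore
\begin{equation}\label{lead}
\mu^n=C\lambda^N,\qquad C\in\C\setminus\{0\}.
\end{equation}
If $N=n$, then $\mu=c\lambda$ for a constant $c$. Replacing $G$ by $G-cK$ lowers $N$ and preserves the hypothesis. Hence $N\neq n$ is assumed from now on.

A lift may contain commutator terms of higher order than its reduction. The first lemma shows that such terms cannot raise the order of $\cL$.

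\begin{lemma}\label{nondeg}
Neither $\lambda$ nor $\mu$ vanishes identically on the diagonal.
\end{lemma}

\begin{proof}
Only the facts that $N\ne n$ and that $k$ and $g$ have order at least two are used, so it may be assumed that $N>n$. By \eqref{lead}, it suffices to consider $\mu$. Suppose that it vanishes on the diagonal, put $b=a+\varepsilon v$, and expand in $\varepsilon$. Then
\[
\mu=\varepsilon^d\bigl(p+O(\varepsilon)\bigr),\qquad d\ge1,
\]
where $p\neq0$ is a homogeneous polynomial of degree $d$ in $v_0,v_1,\dots$, with coefficients depending on $a$. Let $\mathbb K$ be the field generated by the series in the $a_j-c_j$, by the $v_j$ and by $p^{1/N}$. The field $\mathbb K((\varepsilon^{1/N}))$ contains $\mu^{1/N}$. On this field $D$ acts coefficientwise, and $D_t=D_t^0+O(\varepsilon)$, where
\[
D_t^0a=k(a),\qquad D_t^0v=k'(a)v .
\]

Consider the derivation $\mathcal D=D_t-[\cL,\cdot\,]$ of pseudodifferential operators. By \eqref{zc}, $\mathcal D\cM=D_\tau\cL$ has order at most $n$. Hence $\mathcal D\cM^{1/N}$ has order at most $n-N+1$, and $\mathcal D\cM^{-1/N}$ has order at most $n-N-1\le-2$. The coefficient of $D^{-1}$ in a commutator is a total derivative \cite{MAdler}. It follows that $D_t\mu^{-1/N}$ is a total derivative.

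Taking the leading term in $\varepsilon$ shows that $p^{-1/N}$ is a conserved density of $D_t^0$. Its variational derivative $\gamma$ with respect to $v$ therefore satisfies $D_t^0\gamma+(k')^\dagger\gamma=0$, where $\dagger$ denotes the formal adjoint. Since $k'=k'(a)$ is independent of $v$, the Fr\'echet derivative $\mathcal H$ of $\gamma$ with respect to $v$ satisfies
\begin{equation}\label{hess}
D_t^0\mathcal H+\mathcal Hk'+(k')^\dagger\mathcal H=0 .
\end{equation}

Let $v_m$ be the highest derivative in $p$, and let $e\ge1$ be the degree of $p$ in $v_m$. Then $\mathcal H=hD^{2m}+\cdots$, with
\[
h=(-1)^m\frac{\partial^2p^{-1/N}}{\partial v_m^2}
=\frac{(-1)^m}{N}\,p^{-2-1/N}
\Bigl[\Bigl(1+\frac1N\Bigr)\Bigl(\frac{\partial p}{\partial v_m}\Bigr)^2-p\,\frac{\partial^2p}{\partial v_m^2}\Bigr].
\]
The bracket is not zero, because $(1+1/N)e^2\ne e(e-1)$. Since $h$ is homogeneous in $v$ of degree $-2-d/N\ne0$, it depends on $v$.

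Write $k'=f_0D^l+f_1D^{l-1}+\cdots$, with $f_0\ne0$ and $l\ge2$. If $l$ is even, the coefficient of $D^{2m+l}$ in \eqref{hess} gives $2hf_0=0$, which is false. If $l$ is odd, the coefficient of $D^{2m+l-1}$ gives
\[
l f_0\,\frac{Dh}{h}=2f_1+(2m-l)Df_0 .
\]
The right-hand side is independent of $v$. The left-hand side depends on $v_{j+1}$, where $v_j$ is the highest derivative in $h$. This is a contradiction.
\end{proof}

Thus $k$ and $g$ have orders $n$ and $N$, and their separants $\lambda_0$ and $\mu_0$ are the restrictions of $\lambda$ and $\mu$ to the diagonal. Every element of $\cO=\cR[\lambda^{-1}]$ can be restricted to the diagonal. Put
\begin{equation}\label{q}
q=\frac{\lambda_0(a)}{\lambda},\qquad \tilde q=\frac{\mu_0(a)}{\mu};\qquad\text{by \eqref{lead},}\quad \tilde q^{\,n}=q^N .
\end{equation}

Let $\cB$ be the space of pseudodifferential operators which depend linearly on $w$,
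\[
T=\sum_{i\in\mathbb Z,\ j\ge0}t_{ij}\,w_jD^i,\qquad t_{ij}\in\cO,
\]
such that the {\it degree} $i+j$ is bounded above and each degree contains finitely many terms. To $w_jD^i$ assign the symbol $\xi^i\zeta^j$. With $z=\zeta/\xi$, the symbols of degree $d$ are exactly the expressions $\xi^d\alpha(z)$, $\alpha\in\cO[z]$. Define two maps of $\cB$ into itself by
\[
\nabla_tT=D_tT+Tk'(a)-\cL T,\qquad \nabla_\tau T=D_\tau T+Tg'(a)-\cM T .
\]
They commute, because
\[
[\nabla_\tau,\nabla_t]T=T\bigl(D_\tau k'-D_tg'+[k',g']\bigr)-\bigl(D_\tau\cL-D_t\cM+[\cL,\cM]\bigr)T ,
\]
and both brackets vanish by \eqref{zc} and its restriction to the diagonal.

Let $J,\tilde J\in\cB$ be the Fr\'echet derivatives of $\cL w$ and $\cM w$ with respect to $a$. Differentiating $D_\tau(\cL w)=D_t(\cM w)$ with respect to $a$ gives
\[
D_\tau J+Jg'+\cL\tilde J=D_t\tilde J+\tilde Jk'+\cM J ,
\]
that is,
\begin{equation}\label{coc}
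\nabla_\tau J=\nabla_t\tilde J .
\end{equation}

\begin{lemma}\label{div}
If $q$ is not constant, then $J=\nabla_tT$ for some $T\in\cB$.
\end{lemma}

\begin{proof}
Put $\pi_n(z)=(1+z)^n-z^n$. The map $\nabla_t$ raises the degree by at most $n$, and it multiplies the top symbol by
\[
\lambda\zeta^n+\lambda_0\xi^n-\lambda(\xi+\zeta)^n=-\lambda\xi^n\bigl(\pi_n(z)-q\bigr).
\]
Likewise, $\nabla_\tau$ multiplies the top symbol by $-\mu\xi^N(\pi_N(z)-\tilde q)$.

The polynomials $\pi_n-q$ and $\pi_N-\tilde q$ are coprime over the field of fractions of $\cO$. Indeed, by \eqref{q}, a common root $z_0$ in an algebraic closure would be a root of $\pi_n^N-\pi_N^n\in\C[z]$. This polynomial is not zero, since $(n-1)N\ne(N-1)n$. Hence $z_0\in\C$, and $q=\pi_n(z_0)$ would be constant.

Now let $(I,\tilde I)$ be any pair in $\cB$ with $\nabla_\tau I=\nabla_t\tilde I$, of degrees at most $d+n$ and $d+N$. Denote the symbols in these degrees by $\xi^{d+n}\alpha$ and $\xi^{d+N}\tilde\alpha$; they may vanish. Then
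\[
\mu\,(\pi_N-\tilde q)\,\alpha=\lambda\,(\pi_n-q)\,\tilde\alpha ,
\]
so $\pi_n-q$ divides $\alpha$. The quotient lies in $\cO[z]$, because the leading coefficient of $\pi_n-q$ is the number $n$. Let $T_d\in\cB$ be the homogeneous element with symbol
\[
-\,\xi^d\,\frac{\alpha}{\lambda(\pi_n-q)} .
\]
The pair $(I-\nabla_tT_d,\ \tilde I-\nabla_\tau T_d)$ has degrees at most $d-1+n$ and $d-1+N$. It satisfies the same relation as $(I,\tilde I)$, because $\nabla_t$ and $\nabla_\tau$ commute.

By \eqref{coc}, this step can be applied to $(J,\tilde J)$ with $d$ large, and then repeated for $d-1,d-2,\dots$. The sum $T=\sum_dT_d$ belongs to $\cB$ and satisfies $\nabla_tT=J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Suppose that $\lambda$ is not constant. If $\lambda_0(a)/\lambda$ and $\lambda_0(b)/\lambda$ were both constant, then $\lambda$ would be independent of $b$ and of $a$. So one of these ratios is not constant. After reversing all products in $K$ and $G$ if necessary, it may be assumed that $q$ is not constant. Take $T$ from Lemma \ref{div}.

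Denote by a bar the substitution $w=a-b$. By \eqref{sim}, this substitution commutes with $D_t$, so that
\[
D_t\bar T+\bar Tk'-\cL\bar T=\bar J .
\]
On the other hand, differentiating \eqref{sim} with respect to $a$ gives $\bar J=k'-\cL$. Hence the pseudodifferential operator $Y=\bar T-1$ satisfies
\[
D_tY+Yk'-\cL Y=0 .
\]
If $Y=\beta D^j+\cdots$ with $\beta\ne0$, then the coefficient of $D^{j+n}$ in this equation is $\beta(\lambda_0(a)-\lambda)$, which is not zero since $q\neq1$. Therefore $Y=0$, that is, $\bar T=1$.

However, each coefficient of $\bar T$ is a finite sum $\sum_jt_{ij}(a_j-b_j)$ with $t_{ij}\in\cO$, and so it vanishes on the diagonal. This contradiction shows that $\lambda$ is constant, and hence so is the separant $\lambda_0$.
\end{proof}

\subsection{non-Abelian versus Abelian hierarchies}

\begin{corollary}\label{nodym}
No two distinct members of the Dym hierarchy, of orders $3,5,7,\dots$, have commuting local non-Abelian lifts. The same holds for the potential Dym hierarchy, and for any two scalar flows of different orders, both at least two, one of which has a non-constant separant.
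\end{corollary}

In particular, no ordering of the factors in $\rho^3\rho_{yyy}$, and no addition of local commutator terms of any order, can provide the missing hierarchy in the chart. The same applies to the hierarchies of $u_t=u^2u_{xx}$ and of the Kawamoto equation. The proof shows that commutativity already fails on $2\times2$ triangular matrices.

The restriction on the order is necessary, since the first order flows $U_t=U_xU$ and $U_\tau=U_xU^2$ commute. The exclusion of traces is also necessary. Indeed, the trace of a matrix conserved density can be used in an ordinary reciprocal transformation. The equation so obtained is not a lift, however: on diagonal matrices it does not split into copies of the Dym equation. No assertion is made here about systems with several operator unknowns.

\section{Reciprocal B\"acklund charts}\label{recip}

By Corollary \ref{nodym}, a trace-free Dym hierarchy has to be nonlocal. Such a hierarchy is now constructed.

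\subsection{Abelian B\"acklund chart}\label{ab}

The KdV singularity manifold equation is $\varphi_t=\varphi_x\{\varphi;x\}$, where $\{\varphi;x\}$ is the Schwarzian derivative, and $s=\varphi_x$ satisfies the interacting soliton KdV equation. Let $x=X(y)$ be the inverse function of $y=\varphi(x)$, and put $\rho(y)=s(x)=1/X_y$. Then
\[
D_x=\rho D_y,\qquad \{\varphi;x\}=\rho\rho_{yy}-\tfrac12\rho_y^2 .
\]
A variation $\dot\varphi$ induces the variations
\begin{equation}\label{abpi}
\dot X=-\dot\varphi/\varphi_x,\qquad \dot\rho=\rho^2D_y(\dot\varphi/\varphi_x).
\end{equation}
Consequently $\rho_t=\rho^2D_y\{\varphi;x\}=\rho^3\rho_{yyy}$. The map $\dot\varphi\mapsto\dot\rho$ takes the recursion operator of the $\varphi$-equation to \eqref{abrec} \cite{FC}.

\subsection{non-Abelian B\"acklund chart}

Let $\cA$ be a unital complex Banach algebra, for instance that of the bounded operators on a Banach space. The operator equations of \cite{SIGMA,CLS} to be transformed are
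\begin{alignat}{2}
\phi_t&=K(\phi):=\phi_{xxx}-\tfrac32\,\phi_{xx}\phi_x^{-1}\phi_{xx}\qquad&&\text{(KdV sing.)},\label{sing}\\
S_t&=S_{xxx}-\tfrac32\,(S_xS^{-1}S_x)_x&&\text{(int.\ sol.\ KdV)},\label{ints}
\end{alignat}
where $S=\phi_x$. It is proved in \cite{SIGMA} that \eqref{sing} admits the hereditary recursion operator
\[
\Upsilon=L_{\phi_x}\mathbb D^{-1}(\mathbb D-A_W)(\mathbb D-C_W\mathbb D^{-1}C_W)(\mathbb D+A_W)L_{\phi_x}^{-1},
\]
where $W=\tfrac12\phi_x^{-1}\phi_{xx}$ and $\mathbb D=D+C_W$. For commuting values, $\Upsilon$ is the Abelian recursion operator.

An operator-valued function $\phi$ cannot serve as an independent variable. The equation $\phi(x)=y$ can nevertheless be solved for $x$, if $y$ is kept scalar and $x$ is allowed to be an operator. For an $\cA$-valued function $F$ which is holomorphic in a disc $|x-y|<r$, and for $X\in\cA$ with $\|X-y\|<r$, define the {\it right evaluation}
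\[
F\ev X=\sum_{j\ge0}\frac{F^{(j)}(y)}{j!}(X-y)^j=\frac1{2\pi i}\oint F(x)(x-X)^{-1}dx .
\]
It leaves constant functions unchanged, and it annihilates every function of the form $F(x)(x-X)$. For an open set $\Omega\subset\C$, let $\Omega_r$ be the set of centres of the closed discs of radius $r$ contained in $\Omega$.

\begin{lemma}\label{root}
Let $\phi(x)=x+F(x)$, where $F$ is holomorphic in $\Omega$ and $\|F\|\le r/8$.
\begin{enumerate}
\item[(i)] For $y\in\Omega_r$ there is a unique $X(y)\in\cA$ with $\|X(y)-y\|\le r/4$ and
\begin{equation}\label{hod}
\phi\ev{X(y)}=y .
\end{equation}
It is holomorphic in $y$ and in any parameters on which $F$ depends holomorphically. Moreover, $\|X(y)-y\|\le\frac43\max_{|x-y|\le r}\|F(x)\|$.
\item[(ii)] For $y\in\Omega_r$ and $|x-y|<r/2$ there is a holomorphic invertible $Q(x,y)$ such that
\begin{equation}\label{fac}
\phi(x)-y=Q(x,y)\bigl(x-X(y)\bigr).
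\end{equation}
\item[(iii)] For $x\in\Omega_{2r}$ one has $X\ev{\phi(x)}=x$.
\item[(iv)] Variations of $\phi$ and $X$ are related by $\dot X=-\cT\dot\phi$ and $\dot\phi=-\cT^{-1}\dot X$, where
\[
(\cT V)(y)=\bigl(Q(\cdot,y)^{-1}V\bigr)\ev{X(y)},\qquad
(\cT^{-1}V)(x)=\bigl(Q(x,\cdot)V\bigr)\ev{\phi(x)} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $f_j=F^{(j)}(y)/j!$ and $\eta=\max_{|x-y|\le r}\|F(x)\|$, so that $\|f_j\|\le\eta r^{-j}$ and $\eta\le r/8$. With $Z=X-y$, equation \eqref{hod} reads
\begin{equation}\label{fix}
Z=-\sum_{j\ge0}f_jZ^j .
\end{equation}
On the ball $\|Z\|\le r/4$, the right-hand side has norm at most $4\eta/3\le r/6$, and Lipschitz constant at most $\frac18(\frac43)^2=\frac29$. The iterates starting from $Z=0$ are holomorphic and converge uniformly. This proves (i).

For (ii), define
\[
Q(x,y)=1+\sum_{i,l\ge0}f_{i+l+1}\,(x-y)^iZ^l .
\]
Then $\|Q-1\|\le\frac18\cdot2\cdot\frac43=\frac13$, so $Q$ is invertible. Telescoping and \eqref{fix} give
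\[
Q\,(x-y-Z)=x-y-Z+\sum_jf_j\bigl((x-y)^j-Z^j\bigr)=x-y+F(x),
\]
which is \eqref{fac}.

Now rewrite \eqref{fac} as
\begin{equation}\label{fac2}
X(y)-x=Q(x,y)^{-1}\bigl(y-\phi(x)\bigr).
\end{equation}
For fixed $x\in\Omega_{2r}$ this holds in the disc $|y-x|<r/2$, and $\|\phi(x)-x\|\le r/8$. Right evaluation in the variable $y$ at $\phi(x)$ gives (iii).

Finally, variation of \eqref{fac} gives $Q^{-1}\dot\phi=Q^{-1}\dot Q\,(x-X)-\dot X$. Right evaluation in $x$ at $X(y)$ yields $\dot X=-\cT\dot\phi$. The same argument applied to \eqref{fac2} yields the inverse formula.
\end{proof}

As in the Abelian chart, constants of integration are fixed at $-\infty$. Let $\cS$ be the algebra of germs, as $\mathrm{Re}\,x\to-\infty$, of $\cA$-valued functions which are holomorphic and $O(e^{\kappa\,\mathrm{Re}\,x})$ in a half-strip $\mathrm{Re}\,x<x_0$, $|\mathrm{Im}\,x|<h$. Here $x_0$, $h>0$ and $\kappa>0$ may depend on the function. Dependence on time and other parameters is understood to be holomorphic, with locally uniform bounds. On $\cS$ the operator $D$ is bijective, with $D^{-1}=\int_{-\infty}^x$. For $\phi\in x+\cS$, the operator $\mathbb D$ is inverted by its Neumann series, so $\Upsilon$ acts on $\cS$.

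\begin{theorem}\label{dym}
The non-Abelian reciprocal transformation
\begin{equation}\label{nrec}
\phi=x+D^{-1}(S-1),\qquad \phi\ev{X(y)}=y,\qquad P=X_y^{-1}
\end{equation}
is a bijection $S\mapsto P$ of $1+\cS$. Its inverse is given by
\begin{equation}\label{ninv}
X=y+D^{-1}(P^{-1}-1),\qquad X\ev{\phi(x)}=x,\qquad S=\phi_x .
\end{equation}
\begin{enumerate}
\item[(a)] $S$ solves \eqref{ints} if and only if $P$ solves the non-Abelian Dym equation
\begin{equation}\label{ndym}
P_t=P\,D_y\Bigl(\frac1{2\pi i}\oint Q(x,y)^{-1}K(\phi)(x)\,\bigl(x-X(y)\bigr)^{-1}dx\Bigr)P .
\end{equation}
Here $X$, $\phi$ and $Q$ are determined by $P$ through \eqref{ninv} and \eqref{fac}, and the contour is a small circle centred at $y$ which encloses the spectrum of $X(y)$.
\item[(b)] Equation \eqref{ndym} admits the hereditary recursion operator
\[
\Phi_{\rm Dym}=\Pi\,\Upsilon\,\Pi^{-1},\qquad \Pi=L_PR_P\,D\,\cT .
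\]
The flows $P_{t_j}=\Phi_{\rm Dym}^{\,j-1}\,\Pi K(\phi)$, $j\ge1$, commute. They are the images of the flows $\phi_{t_j}=\Upsilon^{j-1}K(\phi)$.
\item[(c)] If $\cA$ is commutative, then \eqref{nrec} is the classical reciprocal transformation, \eqref{ndym} is $P_t=P^3P_{yyy}$, and $\Phi_{\rm Dym}$ is the operator \eqref{abrec}.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\phi\in x+\cS$, and fix $r$ small compared with the width of the half-strip. Far enough to the left, the hypothesis of Lemma \ref{root} holds. The estimate in (i) shows that $X\in y+\cS$, and uniqueness shows that the germ of $X$ does not depend on $r$. The lemma then applies to $X$ as well. By (iii) and uniqueness, the transform of $X$ is $\phi$. Thus $\phi\mapsto X$ is an involution. The maps $S\mapsto\phi$ and $X\mapsto P$ are bijective, because $D$ is bijective on $\cS$ and $1+\cS$ is a group. This proves the first assertion.

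By (iv),
\[
\dot P=-P\dot X_yP=P(\cT\dot\phi)_yP=\Pi\dot\phi ,
\]
and $\Pi$ is a bijection of $\cS$. Since $K(\phi)\in\cS$, equation \eqref{ints} is equivalent to \eqref{sing}. The latter is equivalent to $P_t=\Pi K(\phi)$, which is \eqref{ndym}. This proves (a). As $\Pi$ is the derivative of the invertible map $\phi\mapsto P$, part (b) follows from the two facts recalled in Section \ref{back}.

If $\cA$ is commutative, then $F\mapsto F\ev{X(y)}$ is multiplicative and obeys the chain rule. Hence \eqref{hod} gives $P=\phi_x\ev X$, and $D_x$ is transformed into $PD_y$. Differentiating \eqref{fac} in $x$ gives $Q\ev X=\phi_x\ev X$, so that $\cT V=(V/\phi_x)\ev X$. Therefore $\Pi$ is the map \eqref{abpi}, and (c) follows from Subsection \ref{ab}.
\end{proof}

Equations \eqref{sing} and \eqref{ints} are unchanged when all products are reversed. Applying Theorem \ref{dym} to the opposite algebra, which amounts to placing the powers of $X$ on the left, therefore gives a {\it mirror} Dym hierarchy. The chart of \cite{CLS} extends as in Fig.~\ref{chart}.

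\begin{figure}[h]
\[
\begin{array}{ccccc}
&&\boxed{\text{Dym}(P)}&&\\[2pt]
&&\updownarrow&&\\[2pt]
\boxed{\text{KdV}}\ \text{---}\cdots\text{---}\ \boxed{\text{amKdV}}&\text{---}&\boxed{\text{int.\ sol.\ KdV}(S)}&\text{---}&\boxed{\text{KdV sing.}(\phi)}\\[2pt]
&&\updownarrow&&\\[2pt]
&&\boxed{\text{mirror Dym}(\widetilde P)}&&
\end{array}
\]
\caption{The completed non-Abelian chart. The horizontal links are those of \cite{CLS}; the vertical ones are \eqref{nrec} and its mirror.}
\label{chart}
\end{figure}

Non-commuting solutions in this class come from an ansatz of the type introduced by Marchenko \cite{Mar}; see also \cite{AC,JMP18}.

\begin{proposition}\label{sol}
Let $A,B\in\cA$, where the spectrum of $A$ lies in the open right half-plane, and put $E=e^{xA+tA^3}B$. Then
\[
\phi=x-2A^{-1}(1+E)^{-1}A^{-1}(AE+EA)
\]
belongs to $x+\cS$ and solves \eqref{sing}. Hence its root $X(y,t)$ gives a solution $P=X_y^{-1}$ of \eqref{ndym}.
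\end{proposition}

\begin{proof}
The condition on $A$ gives $E\in\cS$. Put
\[
H=(1+E)^{-1},\quad Y=HA^{-1}(AE+EA),\quad \Gamma=HA,\quad \Lambda=2\Gamma-A ,
\]
so that $\phi=x-2A^{-1}Y$. From $E_x=AE$, $E_t=A^3E$ and $EH=HE=1-H$, one obtains
\[
\Gamma_x=\Gamma^2-\Gamma A,\qquad Y_x=\Gamma Y,\qquad Y_t=\Gamma A^2Y .
\]
Two further differentiations give
\[
Y_{xx}=\Gamma\Lambda Y,\qquad Y_{xxx}-Y_t=\tfrac32\,\Gamma(\Lambda^2-A^2)Y .
\]
The element $\Theta=YA^{-1}\Gamma=H(EA^{-1}+A^{-1}E)HA$ satisfies
\[
1-2\Theta=(2H-1)A^{-1}(2H-1)A=\Lambda A^{-2}\Lambda ,
\]
and $\Lambda$ is invertible far to the left. Since $\phi_x=1-2A^{-1}\Gamma Y$, it follows that
\[
2\,Y\phi_x^{-1}A^{-1}\Gamma=2(1-2\Theta)^{-1}\Theta=\Lambda^{-1}A^2\Lambda^{-1}-1 .
\]
Therefore
\[
\tfrac32\,\phi_{xx}\phi_x^{-1}\phi_{xx}
=6A^{-1}\Gamma\Lambda\,(Y\phi_x^{-1}A^{-1}\Gamma)\,\Lambda Y
=3A^{-1}\Gamma(A^2-\Lambda^2)Y=\phi_{xxx}-\phi_t .\qedhere
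\]
\end{proof}

\subsection{non-Abelian versus Abelian B\"acklund charts}

The difference between the two Dym equations can be seen in the expansion for small $Z=X-y=D^{-1}(P^{-1}-1)$. Below, subscripts count derivatives, and dots stand for terms of degree at least four. With $F=\phi-x$, equations \eqref{fix} and \eqref{sing} give
\[
Z=-F+F_1F-F_1^2F-\tfrac12F_2F^2+\cdots,\qquad
F_t=F_3-\tfrac32F_2^2+\tfrac32F_2F_1F_2+\cdots .
\]
By involutivity, the first formula also holds with $Z$ and $F$ interchanged. Differentiating it in $t$ and eliminating $F$ yields
\begin{equation}\label{exp}
\begin{split}
Z_t={}&Z_3-3Z_3Z_1-\tfrac32Z_2^2+6Z_3Z_1^2+\tfrac92Z_2^2Z_1+\tfrac32Z_2Z_1Z_2\\
&+\tfrac32Z_4\,[Z,Z_1]+\cdots .
\end{split}
\end{equation}
For commuting values, the first line is the expansion of the potential Dym equation $X_t=X_y^{-3}X_{yyy}-\frac32X_y^{-4}X_{yy}^2$. The second line has no Abelian counterpart. It contains a fourth derivative, and it contains $Z$ itself, which is nonlocal in $P$. By Corollary \ref{nodym}, no other choice of the transformation can make two members of the hierarchy local, either in $P$ or in $X$.

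The mirror equation has $-3Z_1Z_3$ in place of $-3Z_3Z_1$, so the two non-Abelian equations are distinct. The Dym equation therefore splits into a mirror pair, as the Burgers and KdV eigenfunction equations do in \cite{CLS}.

Finally, the construction requires holomorphic functions and is made where $\phi-x$ is small. Global continuation of the transformation, and of the solutions in Proposition \ref{sol}, is not addressed here.

\begin{thebibliography}{99}\small

\bibitem{AC} H. Aden, B. Carl, On realizations of solutions of the KdV equation by determinants on operator ideals, {\it J. Math. Phys.} {\bf 37} (1996), 1833--1857.

\bibitem{MAdler} M. Adler, On a trace functional for formal pseudo-differential operators and the symplectic structure of the Korteweg--de Vries type equations, {\it Invent. Math.} {\bf 50} (1979), 219--248.

\bibitem{Adler} V.E. Adler, Differential substitutions for non-Abelian equations of KdV type, arXiv:2103.04370.

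\bibitem{AS} V.E. Adler, V.V. Sokolov, Non-Abelian evolution systems with conservation laws, arXiv:2008.09174.

\bibitem{BK} G. Bluman, S. Kumei, On the remarkable nonlinear diffusion equation $(\partial/\partial x)[a(u+b)^{-2}(\partial u/\partial x)]-(\partial u/\partial t)=0$, {\it J. Math. Phys.} {\bf 21} (1980), 1019--1023.

\bibitem{JMP18} S. Carillo, M. Lo Schiavo, E. Porten, C. Schiebold, A novel noncommutative KdV-type equation, its recursion operator, and solitons, {\it J. Math. Phys.} {\bf 59} (2018), 043501.

\bibitem{SIGMA} S. Carillo, M. Lo Schiavo, C. Schiebold, B\"acklund transformations and non-Abelian nonlinear evolution equations: a novel B\"acklund chart, {\it SIGMA} {\bf 12} (2016), 087.

\bibitem{CLS} S. Carillo, M. Lo Schiavo, C. Schiebold, Abelian versus non-Abelian B\"acklund charts: some remarks, {\it Evol. Equ. Control Theory} {\bf 8} (2019), 43--55; arXiv:1810.01862.

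\bibitem{CS09} S. Carillo, C. Schiebold, Non-commutative KdV and mKdV hierarchies via recursion methods, {\it J. Math. Phys.} {\bf 50} (2009), 073510.

\bibitem{CS21} S. Carillo, C. Schiebold, B\"acklund transformations: a tool to study Abelian and non-Abelian nonlinear evolution equations, arXiv:2101.09245.

\bibitem{FF} A.S. Fokas, B. Fuchssteiner, B\"acklund transformations for hereditary symmetries, {\it Nonlinear Anal.} {\bf 5} (1981), 423--432.

\bibitem{FLPZ} L. Fontanelli, P. Lorenzoni, M. Pedroni, J.P. Zubelli, Bi-Hamiltonian aspects of a matrix Harry Dym hierarchy, {\it J. Math. Phys.} {\bf 49} (2008), 092901.

\bibitem{FS} A. Frabetti, I.P. Shestakov, Loop of formal diffeomorphisms and Fa\`a di Bruno coloop bialgebra, arXiv:1807.10477.

\bibitem{F79} B. Fuchssteiner, Application of hereditary symmetries to nonlinear evolution equations, {\it Nonlinear Anal.} {\bf 3} (1979), 849--862.

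\bibitem{FC} B. Fuchssteiner, S. Carillo, Soliton structure versus singularity analysis: third order completely integrable nonlinear equations in $1+1$ dimensions, {\it Physica A} {\bf 154} (1989), 467--510.

\bibitem{Gessel} I. Gessel, A noncommutative generalization and $q$-analog of the Lagrange inversion formula, {\it Trans. Amer. Math. Soc.} {\bf 257} (1980), 455--482.

\bibitem{KVV} D.S. Kaliuzhnyi-Verbovetskyi, V. Vinnikov, {\it Foundations of Free Noncommutative Function Theory}, Amer. Math. Soc., 2014.

\bibitem{Mar} V.A. Marchenko, {\it Nonlinear Equations and Operator Algebras}, Reidel, 1988.

\bibitem{Markus} A.S. Markus, {\it Introduction to the Spectral Theory of Polynomial Operator Pencils}, Amer. Math. Soc., 1988.

\bibitem{MSS} A.V. Mikhailov, A.B. Shabat, V.V. Sokolov, The symmetry approach to classification of integrable equations, in {\it What is Integrability?}, Springer, 1991, 115--184.

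\bibitem{OS} P.J. Olver, V.V. Sokolov, Integrable evolution equations on associative algebras, {\it Comm. Math. Phys.} {\bf 193} (1998), 245--268.

\bibitem{OW} P.J. Olver, J.P. Wang, Classification of integrable one-component systems on associative algebras, {\it Proc. London Math. Soc.} {\bf 81} (2000), 566--586.

\bibitem{RC} C. Rogers, S. Carillo, On reciprocal properties of the Caudrey--Dodd--Gibbon and Kaup--Kupershmidt hierarchies, {\it Phys. Scripta} {\bf 36} (1987), 865--869.

\bibitem{SW} J.A. Sanders, J.P. Wang, On the integrability of homogeneous scalar evolution equations, {\it J. Differential Equations} {\bf 147} (1998), 410--434.

\bibitem{SZ} P.M. Santini, A.I. Zenchuk, The general solution of the matrix equation $w_t+\sum_{k=1}^nw_{x_k}\rho^{(k)}(w)=\rho(w)+[w,T\tilde\rho(w)]$, arXiv:nlin/0612036.

\end{thebibliography}

\end{document}
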